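\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\def\A{\mathcal A}
\def\HH{\mathcal H}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\KL{\mathrm{KL}}

\begin{document}

\title[Hausdorff measure of random Sierpinski sponges]{The critical Hausdorff measure of random statistically self-affine Sierpinski sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every random statistically self-affine Sierpinski sponge $K$, we decide whether the Hausdorff measure of $K$ in its dimension $s$ is zero, positive and finite, or infinite. We also find the correction to the gauge $r^s$ at which the measure jumps from zero to infinity. For carpets whose Hausdorff and box dimensions differ, there is a phase transition with no deterministic counterpart: the measure is infinite if $\theta^3<\alpha$ and zero otherwise. Here $\alpha$ is the ratio of the Lyapunov exponents and $\theta$ is the parameter in the Gatzouras--Lalley formula. For deterministic carpets, we obtain the optimal constant in Peres's gauge.
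\end{abstract}

\maketitle

\section{Introduction}

The sets studied here are the limit sets of fractal percolation on a rectangular grid in the unit cube. Their Hausdorff dimension is known, and our aim is to measure them in that dimension.

Consider first the plane. Given integers $m_1>m_2\ge2$, divide the unit square into $m_1$ columns and $m_2$ rows, keep a set $A$ of rectangles, and iterate. Bedford \cite{Be} and McMullen \cite{Mc} found the dimension $s$ of the limit set $K$. Kenyon and Peres \cite{KP} treated sponges. If the non-empty rows do not all have the same cardinality, Peres \cite{Pe} proved that $K$ has infinite measure in the gauge
\begin{equation}\label{peres}
r^s\exp\big(-c\,|\log r|/(\log|\log r|)^2\big)
\end{equation}
for small $c>0$, and zero measure if the exponent $2$ is lowered. Qiu and Wang \cite{QW}, complementing work of Z.~Feng, recently obtained a dichotomy for deterministic sponges, and more generally for subshifts with weak specification: $\HH^s(K)$ is positive and finite if $\dim_HK=\dim_BK$, and infinite otherwise.

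Now let $A$ be random, and resample it independently in each retained rectangle. Let $N_b$ be the number of rectangles kept in row $b$. Put $\alpha=\log m_2/\log m_1$ and $\psi(\theta)=\log\sum_b\E(N_b)^\theta$. Gatzouras and Lalley \cite{GL} showed that $s=\psi(\theta)/\log m_2$, where $\theta$ minimises $\psi$ on $[\alpha,1]$. They also showed that $\dim_HK<\dim_BK$ exactly when $\theta<1$ and the positive $\E(N_b)$ are not all equal. The main theorem of Barral and Feng \cite{BF} gives $\dim_HK$ for random sponges in any dimension. Barral and Brunet \cite{BB} extended the variational approach to percolation on Gatzouras--Lalley and Bara\'nski sponges. These dimension formulas do not decide the value of $\HH^s(K)$. For the conformal case, where exact gauges are known, see \cite{GMW}.

We determine whether $\HH^s(K)$ is zero, positive and finite, or infinite for all the sponges of \cite{BF}, with no additional hypothesis. The deterministic dichotomy fails. For a random carpet with $\dim_HK<\dim_BK$ the outcome is as follows, where $t=|\log r|$ and both constants $c_*$ are explicit:
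\[
\begin{array}{c|c|c}
 &\HH^s(K)&\text{threshold gauge}\\ \hline
\theta=\alpha&\infty&r^s\exp(-c_*t/\log^2t)\\
\alpha<\theta<\alpha^{1/3}&\infty&r^s\exp(-t^{\log\theta/\log\alpha}/\log t)\\
\alpha^{1/3}\le\theta<1&0&r^s\exp(c_*t^{1/3})
\end{array}
\]
The first line contains the deterministic carpets and gives the best constant in \eqref{peres}.

Several ingredients come from earlier work. Slowly varying product measures were used in \cite{Pe}. Our minimum over an intermediate depth appears in the dimension formula of \cite{BB}, and powers of the scaling exponents appear in \cite{QW}. The averaging over scales in Section~\ref{U1} is a quantitative form of an argument of \cite{Mc,KP}. The exponent $1/3$ comes from small deviations of random walks \cite{Mo}, and our last constant has the same form as Jaffuel's critical barrier for branching random walks \cite{Ja}.

\section{Main results for symbolic sponges, and their Euclidean versions}

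\subsection{The symbolic model}
Let $k\ge2$. Let $\A=\A_1,\A_2,\dots,\A_{k+1}$ be finite sets, the last one a singleton, with surjections $\pi_j:\A_j\to\A_{j+1}$. Let $\Pi_j:\A\to\A_j$ be their compositions, acting letter by letter on $X=\A^{\mathbb N}$. Given $0<\G_1<\dots<\G_k$, endow $X$ with the ultrametric
\[
d(x,y)=\max_{1\le j\le k}\exp\big(-|\Pi_jx\wedge\Pi_jy|/\G_j\big),
\]
where $\wedge$ denotes the longest common prefix. In the notation of \cite{BF}, $\G_j=\gamma_1+\dots+\gamma_j$. For real $t>0$ put $\ell_j(t)=\lceil\G_jt\rceil$. The closed ball $B_t(x)$ of radius $e^{-t}$ consists of the $y$ such that $\Pi_jy_{|\ell_j(t)}=\Pi_jx_{|\ell_j(t)}$ for all $j\le k$.

Let $A$ be a random subset of $\A$ with $\bar N=\E(\#A)>1$. Attach an independent copy $A(v)$ to each finite word $v$. A word $x_1\cdots x_n$ \emph{survives} if $x_l\in A(x_{|l-1})$ for all $l\le n$. The sponge $K$ is the set of $x\in X$ all of whose prefixes survive. Write
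\[
p(a)=\P(a\in A),\qquad p(x_{|n})=\prod_{l\le n}p(x_l),\qquad N_b^{(j)}=\#(A\cap\Pi_j^{-1}b).
\]
After deleting letters, we may assume $p>0$. We may also assume that $\pi_j$ is not injective for $2\le j<k$, since otherwise level $j$ can be removed without changing $d$.

\subsection{The optimal vector and the exponent $\beta_*$}
For a probability vector $\nu'$ on $\A$, set
\[
f_0^{\nu'}=\log(p/\nu'),\qquad f_j^{\nu'}=-\log(\Pi_j\nu')\circ\Pi_j\quad(j\ge2),\qquad H_j(\nu')=\nu'(f_j^{\nu'}).
\]
Unspecified sums over $j$ run over $\{0,2,\dots,k\}$. If $a_0>0$ and all $a_j\ge0$, then $\sum a_jH_j$ is strictly concave and has infinite inward slope at the boundary of the simplex. Its maximiser $\nu^{\mathbf a}$ thus has full support, and by Lagrange multipliers it is characterised by
\begin{equation}\label{lag}
\textstyle\sum a_jf_j^{\nu^{\mathbf a}}\ \text{ is constant on }\A.
\end{equation}
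The constant is then $\max\sum a_jH_j$.

For $u\in[\G_1,\G_k]$ let $\gamma_0(u)=u$ and $\gamma_j(u)=\G_j\vee u-\G_{j-1}\vee u$. The function $\Phi(\nu',u)=\sum\gamma_j(u)H_j(\nu')$ is strictly concave in $\nu'$. It is convex in $u$, since its slope on $(\G_{j-1},\G_j)$ is $H_0-H_j$. So it has a saddle point $(\nu,\lambda)$, with $\nu$ unique, and with value
\[
s=\max_{\nu'}\Big(\G_1H_0(\nu')+\sum_{j=2}^k(\G_j-\G_{j-1})\min\big(H_0(\nu'),H_j(\nu')\big)\Big)>0.
\]
By \cite{BF}, $\dim_HK=s$ almost surely on $\{K\ne\emptyset\}$. We also write $\nu$ for the associated Bernoulli measure. Put $f_j=f_j^\nu$ and $h_j=H_j(\nu)$, and note that $f_{k+1}=0$.

Let $U$ be the set of minimisers of $\Phi(\nu,\cdot)$. Since $h_2>\dots>h_k$, there are two possibilities.
\begin{itemize}
\item The \emph{resonant} case: $h_0=h_i$ for some $i\ge2$. Then $U=[\G_{i-1},\G_i]$, and we set $\xi=f_0-f_i$. By \eqref{lag}, $f_0$ is a function of $\Pi_i$. Hence $\xi(a)=\log\E(N^{(i)}_{\Pi_ia})$. Also $\nu(\xi)=0$.
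\item Otherwise $U$ consists of a single point $\G_i$, and we set $\xi=0$.
\end{itemize}
When $\xi=0$ we choose $\lambda=\max U$, as \eqref{lag} permits.

For a function $y$ on $[\G_1,\G_k]$, define functions on $\A$ by
\[
F_u[y]=y(u)f_0+\sum_{j=2}^k\big(y(\G_j\vee u)-y(\G_{j-1}\vee u)\big)f_j,\qquad F_{\beta,u}=F_u[v\mapsto v^\beta].
\]
By \eqref{lag}, $F_{1,\lambda}\equiv s$. Call $K$ \emph{balanced} if $F_{\beta,\lambda}$ is constant on $\A$ for every $\beta$. By linear independence of exponentials, this means that $\lambda=\max U=\G_i$ for some $i$, and that $f_0,f_{i+1},\dots,f_k$ are constant.

If $K$ is unbalanced, let $\beta_*$ be the least number in $[0,1]$ such that
\[
\text{for each }\beta\in(\beta_*,1),\ F_{\beta,u}\text{ is constant for some $u$ in the interior of }U.
\]

Let $V$ be the space of real functions on $\A$ modulo constants, with the Euclidean norm given by
\[
\|f\|^2=\max_{\nu(\delta)=0}\big(2\nu(\delta f)-Q(\delta)\big),\qquad
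Q(\delta)=\lambda\nu(\delta^2)+\sum_{j=2}^k\gamma_j(\lambda)\,\nu\big(\E_\nu(\delta|\Pi_j)^2\big).
\]
If $\beta_*=1$, Lemma~\ref{alg} below provides an integer $q\ge1$ and $\kappa>0$ such that
\begin{equation}\label{kappa}
\min_{u\in U}\|F_{1-z,u}\|\sim\kappa z^q\qquad(z\downarrow0).
\end{equation}
We then put $M=(2q-1)!/(q-1)!$.

\subsection{The Hausdorff measures of $K$}
Call $K$ \emph{regular} if, for some $1\le i\le k$, the map $\Pi_i$ is almost surely injective on $A$ and, for each $i<j\le k+1$, all the $N_b^{(j)}$ almost surely equal one constant $\bar N_j$.

\begin{thm}[Critical measure]\label{T1}
Almost surely on $\{K\neq\emptyset\}$:
\begin{enumerate}
\item if $K$ is regular, then $0<\HH^s(K)<\infty$;
\item if $K$ is unbalanced and $\beta_*>1/3$, then $\HH^s(K)=\infty$, and $\HH^s$ is not $\sigma$-finite on $K$;
\item in all other cases, $\HH^s(K)=0$.
\end{enumerate}
\end{thm}

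For a $C^1$ function $\omega$ with $\omega'(t)\to0$ as $t\to\infty$, let $\HH_\omega$ be the Hausdorff measure with gauge $g_\omega(e^{-t})=e^{-st-\omega(t)}$.

\begin{thm}[Threshold gauges]\label{T2}
Almost surely on $\{K\ne\emptyset\}$:
\begin{enumerate}
\item[(i)] Suppose $K$ is unbalanced and $\beta_*=1$. Put $c_*=M^2\kappa^2/2$. For $\omega(t)=ct(\log t)^{-2q}$, the measure $\HH_\omega(K)$ is infinite if $c\le c_*$ and zero if $c>c_*$.
\item[(ii)] Suppose $K$ is unbalanced and $1/3<\beta_*<1$. For $\omega(t)=t^{\beta_*}(\log t)^{-\gamma}$, it is infinite if $\gamma>1$ and zero if $\gamma\le1$.
\item[(iii)] Suppose $K$ is unbalanced with $\beta_*\le1/3$, or balanced with $\xi\ne0$. There is a deterministic $c_*\in(0,\infty)$ such that, for $\omega(t)=-ct^{1/3}$, it is infinite if $c>c_*$ and zero if $c<c_*$.
\item[(iv)] Suppose $K$ is balanced and $\xi=0$. Then $\HH^s(K)<\infty$, while $\HH_\omega(K)=\infty$ for $\omega(t)=-c\log t$ with $c$ large.
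\end{enumerate}
\end{thm}

\begin{thm}[Carpets]\label{T3}
Let $k=2$, $\alpha=\G_1/\G_2$ and $\psi(\theta)=\log\sum_b\E(N_b^{(2)})^\theta$. If the $\E(N_b^{(2)})$ are all equal, then $K$ is balanced. Otherwise let $\theta$ minimise $\psi$ on $[\alpha,1]$. Then $K$ is balanced if and only if $\theta=1$, and for $\theta<1$ one has $\beta_*=\log\theta/\log\alpha$. Moreover,
\begin{align*}
c_*&=\tfrac12\G_2(\alpha\log\alpha)^2\psi''(\alpha)\ \text{ and }\ q=1&&\text{if }\theta=\alpha,\\
c_*&=\tfrac32\big(3\pi^2\G_2\theta^2\psi''(\theta)\big)^{1/3}&&\text{if }\alpha^{1/3}\le\theta<1.
\end{align*}
\end{thm}

We compute the constant in (iii) only in the case just stated, and we do not decide (iii) at $c=c_*$. Nor do we seek an exact gauge in (iv).

\subsection{Euclidean sponges}
Group the coordinates of the unit cube according to their distinct bases $m_1>\dots>m_k\ge2$. Let $\A_j$ record the digits in groups $j,\dots,k$, and put $\G_j=1/\log m_j$. If there is only one base, add a level with a one-letter alphabet. The coding map is Lipschitz, and the preimage of a Euclidean ball is covered by boundedly many balls of the same radius. Our gauges are doubling, so coding changes $\HH_\omega$ by a bounded factor. The three theorems therefore hold for Euclidean sponges.

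All three lines of the table occur. On the $4\times2$ grid, the row means $2^{1/(3\theta)}$ and $2^{-2/(3\theta)}$ realise any given $\theta\in[1/2,1)$.

Section~\ref{S3} reduces the problem to deterministic estimates. Sections~\ref{S4} and~\ref{S5} contain the lower and upper bounds. Section~\ref{S6} treats balanced sponges, and Section~\ref{S7} treats carpets. The letter $C$ denotes constants that may change from line to line.

\section{Reduction to deterministic estimates}\label{S3}

The maps $x\mapsto ax$ are bi-Lipschitz. So the property $\HH_\omega(K)<\infty$ passes from the Galton--Watson tree to its first-generation subtrees, and it holds on extinction. By the zero--one law for inherited properties, if $\HH_\omega(K)=\infty$ with positive probability, then this holds almost surely on $\{K\ne\emptyset\}$.

For an integer $m\in[\ell_1(t),\ell_k(t)]$ and a probability measure $\rho$ on $X$, set
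\[
C_{t,m}(x)=B_t(x)\cap[x_{|m}],\qquad L^\rho_{t,m}(x)=\log\frac{p(x_{|m})}{\rho(C_{t,m}(x))}.
\]
Let $j(n)=j_{t,m}(n)$ equal $0$ if $n\le m$, and equal $j$ if $m\vee\ell_{j-1}(t)<n\le\ell_j(t)$. If $\rho=\bigotimes_n\nu_n$, then
\begin{equation}\label{prod}
L^\rho_{t,m}(x)=\sum_{n\le\ell_k(t)}f^{\nu_n}_{j(n)}(x_n).
\end{equation}

\begin{lem}\label{up}
Suppose that for every large $T$ there is a $\rho$ such that each $x\in X$ satisfies $L^\rho_{t,m}(x)\le st+\omega(t)-3\log t$ for some $t\ge T$ and some $m$. Then $\HH_\omega(K)=0$ almost surely.
\end{lem}

\begin{proof}
The corresponding sets $C_{t,m}(x)$ cover $X$. Each meets $K$ with probability at most $p(x_{|m})$, so its expected contribution to a covering sum for $K$ is at most $t^{-3}\rho(C_{t,m}(x))$. For $t\in[n,n+1)$ these sets belong to $O(n)$ partitions of $X$. The expected total is thus $O(1/T)$, and Fatou's lemma concludes.
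\end{proof}

\begin{lem}\label{low}
Suppose there are $\rho$ and $T$ such that, $\rho$-almost everywhere, $L^\rho_{t,m}\ge st+\omega(t)+3\log t$ for all $t\ge T$ and all $m$. Then $\HH_\omega(K)=\infty$ almost surely on $\{K\ne\emptyset\}$.
\end{lem}

\begin{proof}
We use the second moment method, as in \cite{Ly}. The measure-valued martingale $\mu_N(dx)=\mathbf 1_{\{x_{|N}\text{ survives}\}}\,p(x_{|N})^{-1}\rho(dx)$ converges weakly to a measure $\mu$ on $K$. Two words $v,v'$ of length $N$ both survive with probability at most $Cp(v)p(v')/p(v\wedge v')$. Hence, for $t\ge T$ and large $N$,
\[
\E\int\mu_N(B_t(x))\,d\mu_N(x)\le C\int\sum_{m\ge\ell_1(t)}\frac{\rho(B_t(x)\cap[x_{|m}])}{p(x_{|m})}\,d\rho(x)\le Ct^{-2}g_\omega(e^{-t}).
\]
For the terms with $m>\ell_k(t)$ we used $[x_{|m}]=C_{m/\G_k,m}(x)$. The same computation, summing over all $m\ge0$, bounds $\E(\mu_N(X)^2)$. So $\P(\mu\ne0)>0$.

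By Fatou's lemma the displayed bound also holds for $\mu$. Summing over integers $t$ shows that almost surely $\mu(B_t(x))/g_\omega(e^{-t})\to0$ for $\mu$-almost every $x$. The mass distribution principle gives $\HH_\omega(K)=\infty$ when $\mu\neq0$.
\end{proof}

In the resonant case, summation by parts gives
\begin{equation}\label{parts}
F_u[y]=y(u)\xi+\sum_{j=i}^ky(\G_j)(f_j-f_{j+1})\qquad(u\in U).
\end{equation}
Let $G(z)=\sum_{l\ge1}G_lz^l$ be the class of $F_{1-z,\lambda}$ in $V$.

\begin{lem}\label{alg}
Suppose that $K$ is unbalanced.

\textup{(1)} If $\beta_*<1$, then $\xi\ne0$, and there are reals $c_i,\dots,c_k$ with $f_j-f_{j+1}=-c_j\xi$ in $V$. The functions
\[
P_-(\beta)=\sum_{j\ge i}c_j\G_j^\beta-\G_{i-1}^\beta,\qquad P_+(\beta)=\G_i^\beta-\sum_{j\ge i}c_j\G_j^\beta
\]
are positive on $(\beta_*,1)$. If $\beta_*>0$, one of them vanishes at $\beta_*$.

\textup{(2)} If $\beta_*=1$, there are a real power series $\zeta(z)=\sum_{l\ge1}\zeta_lz^l$, an integer $q\ge1$ and $\eta\in V\setminus\{0\}$ such that \eqref{kappa} holds with $\kappa=\|\eta\|$, and
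\begin{gather*}
G(z)+\zeta(z)\xi=z^q\eta+O(z^{q+1}),\qquad \langle\eta,G(z)\rangle=\kappa^2z^q+O(z^{q+1}),\\
(u-\lambda)\langle\eta,\xi\rangle\ge0\quad\text{for }u\in U.
\end{gather*}
The order $r$ of $G$ at $0$ satisfies $1\le r\le q$. Either $\zeta_1=\dots=\zeta_q=0$, or $\zeta$ has order $r$ and $\lambda+\e\zeta_r\in U$ for small $\e>0$.
\end{lem}

\begin{proof}
(1) If $\xi=0$, then $G$ vanishes on an interval, hence everywhere, and $K$ is balanced. So $\xi\ne0$. By \eqref{parts}, $\sum_{j\ge i}\G_j^\beta(f_j-f_{j+1})\in\mathbb R\xi$ for $\beta\in(\beta_*,1)$. Linear independence of exponentials gives the $c_j$. For $\beta>0$, the condition in the definition of $\beta_*$ now reads $P_\pm(\beta)>0$.

(2) For $u\in U$ we have $F_{1-z,u}=G(z)+(u^{1-z}-\lambda^{1-z})\xi$. If $\xi=0$, take $\zeta=0$. Otherwise put $\zeta^0=-\langle G,\xi\rangle/\|\xi\|^2$, and define $u(z)$ by $u(z)^{1-z}=\lambda^{1-z}+\zeta^0(z)$. By analyticity, $\zeta^0$ has a fixed sign for small $z>0$. If $u(z)\in U$ for these $z$, take $\zeta=\zeta^0$. If not, then $\lambda$ is the endpoint of $U$ nearest to $u(z)$, and we take $\zeta=0$.

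In all cases, for small $z>0$, the vector $\widetilde G(z)=G(z)+\zeta(z)\xi$ has least norm in $\{F_{1-z,u}:u\in U\}$. Hence $(u-\lambda)\langle\widetilde G(z),\xi\rangle\ge0$ on $U$. We claim that $\widetilde G\not\equiv0$. If $\zeta\equiv0$, this holds because $K$ is unbalanced. If $\zeta\not\equiv0$, then $u(z)$ is interior to $U$, so $\widetilde G\equiv0$ would force $\beta_*<1$.

Let $z^q\eta$ be the leading term of $\widetilde G$. The remaining assertions follow because either $\zeta\equiv0$ or $\widetilde G\perp\xi$.
\end{proof}

We shall also use the identity
\begin{equation}\label{KL}
H_j(\nu')=h_j+(\nu'-\nu)(f_j)-\KL_j(\nu').
\end{equation}
Here $\KL_0$ is the relative entropy of $\nu'$ with respect to $\nu$, and $\KL_j$ is that of $\Pi_j\nu'$ with respect to $\Pi_j\nu$. For $\nu'=(1+\delta)\nu$ one has $\sum\gamma_j(\lambda)\KL_j(\nu')=\frac12Q(\delta)+O(|\delta|^3)$.

\section{Infinite measure. Proof of the lower bounds in Theorem \ref{T2}}\label{S4}

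\begin{pro}\label{tube}
Let $\nu_n\to\nu$ be fully supported probability vectors with $\sum_n|\nu_{n+1}-\nu_n|<\infty$. Put $D_{t,m}=\sum_{n\le\ell_k(t)}H_{j(n)}(\nu_n)$. There is a constant $C$ such that, if $\min_mD_{t,m}\ge st+\omega(t)+Ct^{1/3}$ for all large $t$, then $\HH_\omega(K)=\infty$ almost surely on $\{K\ne\emptyset\}$.
\end{pro}

\begin{proof}
Let $\rho_0=\bigotimes\nu_n$ and $Z_n(x)=\sum_{l\le n}(\mathbf 1_{\{x_l\}}-\nu_l)\in\mathbb R^\A$. Under $\rho_0$, the increments of $Z/l$ over $[l^3,(l+1)^3]$, with time rescaled, converge to a non-degenerate Brownian motion in the hyperplane of zero sum. So there are $l_0$ and $c>0$ with the following property. For $l\ge l_0$ and any past with $|Z_{l^3}|\le l$, the event
\[
|Z_n|\le2l\ \text{ for }l^3\le n\le(l+1)^3,\qquad|Z_{(l+1)^3}|\le l
\]
has conditional probability at least $c$.

Start from a word with $|Z_{l_0^3}|\le l_0$, which exists for large $l_0$ by rounding. Draw each subsequent block from $\rho_0$ conditioned on this event. The resulting measure $\rho$ satisfies $\rho([v])\le e^{C|v|^{1/3}}\rho_0([v])$ for all words $v$, and $|Z_n|\le Cn^{1/3}$ on its support.

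The sequences $(f_j^{\nu_n})_n$ have bounded variation. Summation by parts in \eqref{prod} therefore gives $L^{\rho_0}_{t,m}=D_{t,m}+O(t^{1/3})$ on the support of $\rho$. Thus $L^\rho_{t,m}\ge D_{t,m}-Ct^{1/3}$ there, and Lemma~\ref{low} applies.
\end{proof}

For $\nu_n=\nu$ we have $D_{t,m}\ge st-O(1)$. This gives infinite measure in (iii) for large $c$.

For (i) and (ii) we take $\nu_n=(1+y'(n)\delta)\nu$ for large $n$. Here $y'$ decreases to $0$, $\nu(\delta)=0$, and in the resonant case $\delta$ is a function of $\Pi_i$. If $\ell_{j-1}(t)<m\le\ell_j(t)$, then $D_{t,m}-D_{t,m-1}=H_0(\nu_m)-H_j(\nu_m)$. When $h_j\ne h_0$ this has the sign of $h_0-h_j$ for large $t$. When $h_j=h_0$ it equals $y'(m)\nu(\delta\xi)$, by \eqref{KL} and because $\KL_0(\nu_m)=\KL_i(\nu_m)$. So if $u$ minimises $u\,\nu(\delta\xi)$ over $U$, the minimum of $D_{t,m}$ is attained at $m=\lceil ut\rceil$, and
\begin{equation}\label{gain}
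\min_mD_{t,m}=st+\nu\big(\delta F_u[y(t\,\cdot)]\big)-\sum_{n\le\ell_k(t)}\KL_{j(n)}(\nu_n)+O(1).
\end{equation}
Write $\tau=\log t$.

\subsection*{Case (i)}
Let $\delta$ attain the maximum defining $\|\eta\|^2$. Then $\nu(\delta f)=\langle\eta,f\rangle$ for all $f$, and $Q(\delta)=\kappa^2$. In the resonant case $\eta$ is a function of $\Pi_i$. So is $\delta$, since conditioning on $\Pi_i$ preserves $\nu(\delta\eta)$ and does not increase $Q$. By Lemma~\ref{alg} we may take $u=\lambda$. Choose
\[
y(t)=Mt\phi(\tau),\qquad\phi(\tau)=\tau^{-q}\Big(1+\frac h{\log\tau}\Big),\qquad h=\sum_{l=q}^{2q-1}\frac1l.
\]
Since $G_l=F_\lambda[v(-\log v)^l]/l!$, Taylor's formula gives
\[
\nu\big(\delta F_\lambda[y(t\,\cdot)]\big)=M\kappa^2t\,(-1)^q\phi^{(q)}(\tau)+O(t\tau^{-2q-1}).
\]
Direct differentiation yields
\[
(-1)^q\phi^{(q)}(\tau)=M\tau^{-2q}\Big(1+\frac h{\log\tau}+\frac{h^2+o(1)}{\log^2\tau}\Big).
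\]
The sum of relative entropies in \eqref{gain} is $\frac12M^2\kappa^2t\phi(\tau)^2+O(t\tau^{-2q-1})$. Therefore
\[
\min_mD_{t,m}=st+c_*t\tau^{-2q}\Big(1+\frac{h^2+o(1)}{\log^2\tau}\Big),
\]
and Proposition~\ref{tube} applies for every $c\le c_*$.

\subsection*{Case (ii)}
If $P_-(\beta_*)=0$, take $\delta=\xi$, $u=\G_{i-1}$ and $P=P_-$. Otherwise take $\delta=-\xi$, $u=\G_i$ and $P=P_+$. Let $r\ge1$ be the order of $P$ at $\beta_*$, so that $P^{(r)}(\beta_*)>0$. For $1<\gamma'<\min(\gamma,2)$, put $y(t)=t^{\beta_*}\tau^{r-\gamma'}$. By \eqref{parts} and Taylor's formula,
\[
\nu\big(\delta F_u[y(t\,\cdot)]\big)\sim-\nu(\xi^2)\frac{P^{(r)}(\beta_*)}{r!}\,(r-\gamma')\cdots(1-\gamma')\;t^{\beta_*}\tau^{-\gamma'}.
\]
The coefficient is positive. The relative entropies in \eqref{gain} sum to $O(\sum_{n\le\ell_k(t)}y'(n)^2)$. This sum, $t^{1/3}$ and $\omega(t)$ are all $o(t^{\beta_*}\tau^{-\gamma'})$, so Proposition~\ref{tube} applies.

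\subsection*{Case (iv)}
Here $L^\nu_{t,\lceil ut\rceil}=st+O(1)$ on $X$ for all $u\in U$. As $m$ moves away from this range in either direction, the increments of $L^\nu_{t,m}$ are bounded and independent under $\nu$, with means bounded below by a positive constant. Hoeffding's inequality gives $\nu(\min_mL^\nu_{t,m}<st-C\log t)\le t^{-2}$ for large $C$ and $t$.

Apply the Borel--Cantelli lemma along the integers, noting that the minimum changes by $O(1)$ when $t$ changes by at most $1$. We get $T$ and a set of positive $\nu$-measure on which $\min_mL^\nu_{t,m}\ge st-2C\log t$ for all $t\ge T$. Now apply Lemma~\ref{low} to $\nu$ conditioned on this set.

\section{Zero measure. Proof of the upper bounds in Theorem \ref{T2}(i)--(iii)}\label{S5}

\subsection{Averaging over scales: case (i)}\label{U1}
Fix $c>c_*$ and a large $T$. We construct a finite measure $\varpi$ on $[T,\infty)$, depths $m(t)$ and a product measure $\rho$ such that, for all $x\in X$,
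\begin{equation}\label{aim}
\Delta:=\int\big(st+\omega(t)-3\log t-L^\rho_{t,m(t)}(x)\big)\,d\varpi(t)>0.
\end{equation}
Lemma~\ref{up} then gives the result.

\smallskip
\emph{Step 1: a local estimate.} Let $\Psi(\mathbf a)=\max_{\nu'}\sum a_j(H_j(\nu')-h_j)$, which is homogeneous of degree one. As $\mathbf a\to(\gamma_j(\lambda))_j$, the vector $\sum a_jf_j$ tends to $0$ in $V$. By \eqref{KL} and Pinsker's inequality, $|\nu^{\mathbf a}-\nu|=O(\|\sum a_jf_j\|)$. Expanding the relative entropies, we obtain in this limit
\begin{equation}\label{Psi}
\Psi(\mathbf a)\le(\tfrac12+o(1))\,\big\|\textstyle\sum a_jf_j\big\|^2.
\end{equation}

\emph{Step 2: the weights.} Take $r$ and $\zeta$ from Lemma~\ref{alg}(2), and parameters $Y\ge1$ and $0<\e\le1$. All estimates below are uniform in $Y$ and $\e$. Let $w_0$ be the $r$-fold integral from $0$ of $\tau^{2q-1-r}(1+\tau/Y)^{r-2q+1/2}$. Scaling to $Y=1$ shows that
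\begin{gather*}
w_0\asymp\tau^rw_0^{(r)}=\tau^{2q-1}(1+\tau/Y)^{r-2q+1/2},\qquad |w_0^{(l)}|\le C_l\tau^{-l}w_0,\\
\tau^qw_0^{(q)}/w_0=M+O(\min(1,\tau/Y)).
\end{gather*}
Put $\chi(\tau)=(1+\e\tau)^{-2q-1}$ and $w=\chi w_0$. Then $w$ is integrable, and $|\chi^{(l)}|\le C_l\tau^{-l}\min(1,\e\tau)\chi$ for $l\ge1$. With $\tau=\log v$, define
\[
\Lambda(v)=\frac{w(\tau)}v,\qquad\Lambda_0(v)=\Lambda(v/\lambda)+\frac{\chi(\tau)}v\sum_{l=r}^q\zeta_lw_0^{(l)}(\tau).
\]
For large $v$ both functions decrease strictly to $0$. The last term is $O(\Lambda(v)/\tau)$, and it either vanishes identically or has the sign of $\zeta_r$. So for $t\ge T$ the equation $\Lambda_0(u(t)t)=\Lambda(t)$ defines a number $u(t)$ close to $\lambda$, which lies in $U$ by Lemma~\ref{alg}. Set $m(t)=\lceil u(t)t\rceil$, and let $\varpi=-d\Lambda$ on $[T,\infty)$. Note that $\int t\,d\varpi<\infty$.

For $n\ge0$ let $a_j(n)=\varpi\{t:\ell_k(t)>n,\ j_{t,m(t)}(n+1)=j\}$. Under $\rho$, let the letters $x_{n+1}$ be independent with laws $\nu^{\mathbf a(n)}$. By \eqref{prod}, \eqref{lag} and $u(t)\in U$, for every $x$,
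\begin{equation}\label{avg}
\begin{split}
\int L^\rho_{t,m(t)}(x)\,d\varpi&=\sum_n\Big(\sum_ja_j(n)h_j+\Psi(\mathbf a(n))\Big)\\
&=\int(st+O(1))\,d\varpi+\sum_n\Psi(\mathbf a(n)).
\end{split}
\end{equation}
Fubini's theorem applies because $\nu^{\mathbf a(n)}\to\nu$, as the next step shows.

\smallskip
\emph{Step 3: summation.} The terms $\Psi(\mathbf a(n))$ with $n\le\G_kT$ sum to at most a constant $C_T$. Let $n>\G_kT$ and $\tau=\log n$. Then $\varpi\{m(t)>n\}=\Lambda_0(n)$ and $\varpi\{\ell_j(t)>n\}=\Lambda(n/\G_j)$. Hence $n\mathbf a(n)/w(\tau)\to(\gamma_j(\lambda))_j$, and
\[
\textstyle\sum a_j(n)f_j=F_\lambda[\Lambda(n/\cdot)]+\big(\Lambda_0(n)-\Lambda(n/\lambda)\big)\xi.
\]
Taylor's formula gives $nF_\lambda[\Lambda(n/\cdot)]=\sum_{l=r}^qG_lw^{(l)}(\tau)+O(\tau^{-q-1}w)$ in $V$. Also $G_l+\zeta_l\xi$ equals $0$ for $l<q$ and $\eta$ for $l=q$. By Leibniz's rule,
\[
\frac n{w(\tau)}\sum a_j(n)f_j=M\tau^{-q}\eta+O\big(\tau^{-q-1}+\tau^{-q}\min(1,\tau/Y)+\tau^{-r}\min(1,\e\tau)\big).
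\]
Insert this in \eqref{Psi} and \eqref{avg}, and use $t\,d\varpi=(1+o(1))w(\log t)\,dt/t$. Since $c>M^2\kappa^2/2$, there is $c'>0$ such that, for $T$ large,
\[
\Delta\ge-C_T+\int_{\log T}^\infty\Big(c'\tau^{-2q}-C\tau^{-2q}\min(1,\tau/Y)-C\tau^{-2r}\min(1,\e\tau)\Big)w\,d\tau.
\]
Let $\e\to0$. As $\tau^{-2r}w_0$ is integrable at infinity, the third term disappears and $w$ is replaced by $w_0$. By scaling, the integral of the second term is bounded independently of $Y$. That of the first grows like $\log Y$. So \eqref{aim} holds for large $Y$ and small $\e$.

\subsection{Mellin transforms: cases (ii) and (iii)}\label{U2}
Here $\xi\ne0$ and $f_j-f_{j+1}=-c_j\xi$ in $V$ for $j\ge i$. In the balanced case this holds with $c_i=1$ and $c_j=0$ for $j>i$. For $x\in X$ put
\[
S(v)=\sum_{n\le\lceil v\rceil}\xi(x_n),\qquad\underline S(t)=\min_{\G_{i-1}t\le v\le\G_it}S(v).
\]
Under $\nu$, $S$ is a centred, non-degenerate random walk with bounded steps. For $\ell_{i-1}(t)\le m\le\ell_i(t)$, formula \eqref{prod} becomes
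\begin{equation}\label{walk}
L^\nu_{t,m}(x)=st+S(m)-\sum_{j\ge i}c_jS(\G_jt)+O(1).
\end{equation}

\begin{lem}\label{test}
For $n\ge1$, let $J_n$ be a function on $X$ which is constant on balls of radius $e^{-n}$ and satisfies $\int e^{J_n}d\nu\le1$. If $\P(\HH_\omega(K)>0)>0$, then some $x\in X$ satisfies, for all large $t$,
\[
\underline S(t)-\sum_{j\ge i}c_jS(\G_jt)\ge\omega(t)+J_{\lfloor t\rfloor}(x)-6\log t.
\]
\end{lem}

\begin{proof}
Let $\rho$ be the normalisation of $\sum_nn^{-2}e^{J_n}\nu$. Then $L^\rho_{t,m}\le L^\nu_{t,m}-J_{\lfloor t\rfloor}+2\log t+C$. The hypothesis of Lemma~\ref{up} must fail for this $\rho$. Now use \eqref{walk}.
\end{proof}

We need a variant of Landau's theorem on the singularity of a Laplace transform. It is proved at the end of the section.

\begin{lem}\label{landau}
Let $W_1,W_2$ be Laplace transforms of non-negative functions on $[0,\infty)$, finite for $z>0$. Let $a_1,a_2$ be real analytic and positive near $0$, and let $r\ge0$ be an integer. Suppose that $a_1W_1+(-z)^ra_2W_2$ extends analytically across $0$. If $r\ge1$, suppose also that $W_1,W_2=o(1/z)$ as $z\downarrow0$. Then both transforms converge at some $z<0$.
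\end{lem}

Let $N$ be a power of $2$. Place in $(N/2,N]$ as many consecutive integer intervals of length $3\lceil N^{2/3}\rceil$ as possible. Call such an interval \emph{good} if some value of $S$ on its middle third lies at least $N^{1/3}$ below all values of $S$ on its outer thirds. These events are independent under $\nu$. By Donsker's theorem, for large $N$ they have probability at least some $2p_0>0$. So the event $E_N$ that the proportion of good intervals is below $p_0$ satisfies $\nu(E_N)\le Ce^{-N^{1/3}/C}$. Put
\[
I_N=\max\Big(N^{1/3}\mathbf 1_{E_N},\ N^{-1}\max_{v\le N}S(v)^2\Big).
\]
By the maximal form of Hoeffding's inequality, $\int e^{\e_0I_N}d\nu$ is bounded in $N$ for some $\e_0>0$. We may thus take $J_n=\e_0I_{N(n)}-C$ for large $n$, where $N(n)$ is the largest power of $2$ not exceeding $\G_1n$. For small $n$ take $J_n=0$.

In case (ii) let $\gamma\le1$ and $\e=1$. In case (iii) let $\omega(t)=-\e t^{1/3}$ with $\e>0$ small. Suppose, for a contradiction, that $\P(\HH_\omega(K)>0)>0$. For the point $x$ given by Lemma~\ref{test}, put $u_-=\G_{i-1}$, $u_+=\G_i$ and
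\[
R_\pm(t)=S(u_\pm t)-\sum_{j\ge i}c_jS(\G_jt)+2\e t^{1/3}.
\]
There is $T\ge2$ such that, for $t\ge T$,
\begin{equation}\label{R}
R_\pm(t)\ge\big(S(u_\pm t)-\underline S(t)\big)+\e_0I_{N(\lfloor t\rfloor)}+\max(\omega(t),0).
\end{equation}
All three terms are non-negative. Let $\widehat R_\pm(\beta)=\int_T^\infty R_\pm(t)t^{-\beta-1}dt$, which is finite for $\beta>1$. Replacing $S(t)$ by $S(ut)$ multiplies its transform by $u^\beta$, up to an additive entire function. Eliminating the transform of $S$ gives
\begin{equation}\label{mellin}
P_+\widehat R_-+P_-\widehat R_+=(P_++P_-)\frac{2\e}{\beta-1/3}+\text{an entire function}.
\end{equation}
Note that $P_++P_-=\G_i^\beta-\G_{i-1}^\beta>0$ for $\beta>0$.

\smallskip
\emph{Step 1: if $K$ is unbalanced, both transforms converge for $\beta>\max(\beta_*,1/3)$.} Let $\beta_1\le1$ be the larger abscissa of convergence, and suppose that $\beta_1>\max(\beta_*,1/3)$. By analytic continuation, \eqref{mellin} holds for $\beta>\beta_1$. If $P_\pm(\beta_1)>0$, this contradicts Lemma~\ref{landau} with $r=0$ and $z=\beta-\beta_1$.

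The only other possibility is that $\beta_1=1$ and exactly one of $P_\pm(1)$ vanishes. Say it is $P_-(1)$; the other case is symmetric. As $P_->0$ to the left of $1$, we have $P_-(1+z)=(-z)^ra_2(z)$ with $r\ge1$ and $a_2(0)>0$. Since $\widehat R_+(1+z)=O(1/z)$, identity \eqref{mellin} gives $\widehat R_-(1)<\infty$. By \eqref{R}, $\sum_NI_N/N<\infty$, the sum being over powers of $2$. Hence $S(t)=o(t)$ and $\widehat R_\pm(1+z)=o(1/z)$. Lemma~\ref{landau} again gives a contradiction.

\smallskip
\emph{Step 2: case (ii).} Let $\beta\downarrow\beta_*$ in \eqref{mellin}, and use $R_\pm\ge\omega$. We get $\int_T^\infty\omega(t)t^{-\beta_*-1}dt<\infty$, which is false for $\gamma\le1$.

\smallskip
\emph{Step 3: case (iii).} If $x\in E_N$, then \eqref{R} gives $R_\pm(t)\ge\e_0N^{1/3}$ whenever $N(\lfloor t\rfloor)=N$. If $x\notin E_N$, it gives $R_-(t)\ge N^{1/3}$ whenever $\lceil u_-t\rceil$ is in the first third of a good interval. Likewise $R_+(t)\ge N^{1/3}$ whenever $\lceil u_+t\rceil$ is in the last third of one. In all cases $\int_{N/C}^{CN}R_\pm\,dt\ge N^{4/3}/C$ for large $N$, with $C$ independent of $x$ and $\e$. Summing over $N$,
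\[
\liminf_{\beta\downarrow1/3}\,(\beta-\tfrac13)\widehat R_\pm(\beta)\ge c'>0,
\]
with $c'$ independent of $x$ and $\e$. If $K$ is unbalanced, \eqref{mellin} gives $c'\le2\e$. If $K$ is balanced, the same follows from $R_+(t)=2\e t^{1/3}$. This is a contradiction for small $\e$.

In case (iii) the measure is therefore zero for small $c$ and infinite for large $c$. Let $c_*$ be the supremum of the $c$ for which it vanishes almost surely. Positive measure for one value of $c$ implies infinite measure for all larger values, so the zero--one law completes the proof of (iii).

\begin{proof}[Proof of Lemma~\ref{landau}]
First let $r=0$. For small $z>0$ put $b_n=(-1)^n(W_1+W_2)^{(n)}(z)/n!$; each of the two summands is non-negative. Choose $B$, independent of $z$, such that $a_1(z),a_2(z)\ge1/B$ and the $n$th Taylor coefficients at $z$ of $a_1$, $a_2$ and $a_1W_1+a_2W_2$ are bounded by $B^{n+1}$. Leibniz's rule gives
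\[
b_n/B\le B^{n+1}+\sum_{l=1}^nB^{l+1}b_{n-l}.
\]
By induction, $b_n\le B_1^{n+1}$ with $B_1$ independent of $z$. By Tonelli's theorem, $(W_1+W_2)(z-v)=\sum_n b_nv^n<\infty$ for $0<v<1/B_1$. Take $z<v$.

Now let $r\ge1$. The hypotheses give $W_1(0)<\infty$. Write $W_1(z)=W_1(0)-z\widetilde W(z)$, where $\widetilde W$ is the transform of the tail integral of the first function. Then $\widetilde W=o(1/z)$. The function $z\big(a_1\widetilde W+(-z)^{r-1}a_2W_2\big)$ extends analytically and vanishes at $0$, so the bracket extends analytically too. By induction on $r$, $\widetilde W$ and $W_2$ converge at some $z<0$. By Tonelli's theorem, so does $W_1$.
\end{proof}

\section{Balanced sponges. Proof of Theorem \ref{T1}}\label{S6}

Suppose that $K$ is regular, with index $i$. Then $\#A=\bar N$ almost surely, so giving mass $\bar N^{-n}$ to each surviving word of length $n$ defines a measure on $K$. For $x\in K$, injectivity gives $K\cap B_t(x)\subset[x_{|\ell_i(t)}]$. The mass of $B_t(x)$ is therefore $\bar N^{-\ell_k(t)}\prod_{j=i+1}^k\bar N_j^{\ell_j(t)-\ell_{j-1}(t)}$. Hence $K$ is Ahlfors regular, and (1) follows.

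If $\omega\to\infty$, then $\HH_\omega$ vanishes on sets of $\sigma$-finite $\HH^s$-measure. So Theorem~\ref{T2}(i) and (ii) give (2). Theorem~\ref{T2}(iii) gives (3) for unbalanced $K$. The next proposition completes the proofs of Theorem~\ref{T1} and of Theorem~\ref{T2}(iv).

\begin{pro}
If $K$ is balanced and not regular, then $\HH^s(K)=0$ almost surely.
\end{pro}

\begin{proof}
Write $\lambda=\max U=\G_i$. Since $f_0$ is constant, $\nu=p/\bar N$. For $i<j\le k+1$, the mean $\bar N_j=\E(N_b^{(j)})=\bar N/\#\A_j$ does not depend on $b$. It exceeds $1$ because $h_j<h_0$. Also
\[
s=\G_i\log\bar N+\sum_{j=i+1}^k(\G_j-\G_{j-1})\log\#\A_j.
\]
Since $K$ is not regular, one of the following holds for some letter $b$:
\begin{enumerate}
\item[(a)] $\P(N_b^{(i+1)}\ge n_+)>0$ for an integer $n_+>\bar N_{i+1}$;
\item[(b)] $i\ge2$ and $\P(N_b^{(i)}\ge2)>0$.
\end{enumerate}

Let $\mu_N$ give mass $\bar N^{-N}$ to each surviving cylinder of length $N$. Fix $R,T>0$. Call a ball $B_t$, with $t\ge T$ an integer and $\ell_k(t)\le N$, \emph{heavy} if $\mu_N(B_t)\ge Re^{-st}$. The maximal heavy balls are disjoint, so they contribute at most $\mu_N(X)/R$ to an $s$-dimensional covering sum. Any surviving cylinder of length $N$ can be covered by balls of radius $e^{-N/\G_i}$ contributing at most $C\bar N^{-N}$. Hence, for large $N$,
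\begin{equation}\label{heavy}
\E\,\HH^s_{e^{-T}}(K)\le1/R+C\,\E\,\mu_N\{x:\ x\text{ is in no heavy ball}\}.
\end{equation}
It suffices to show that the last expectation tends to $0$ as $N\to\infty$.

We use the spinal decomposition \cite{LPP}. Under $\mu_N(dx)\,d\P$, the pairs $(A(x_{|n-1}),x_n)$, $n\le N$, are independent with law $\P(A=\cdot)\mathbf 1_{\{a\in\cdot\}}/\bar N$. The subtrees branching off $x$ are independent copies of the original tree.

Fix an integer $L$, a large $t$, and $N\ge\ell_k(t)+L$. In case (a), consider the event that the $L$ letters of $x$ after position $\ell_i(t)$ project to $b$, and that $x_{|\ell_i(t)}$ has at least $n_+^L$ surviving extensions by $L$ such letters. In case (b), consider the same event starting at position $\ell_i(t)-L$, with $2^L$ extensions. Its probability is positive and does not depend on $t$ or $N$.

Condition on $x$ and on the tree up to the generation of these extensions. For the extensions $v$ off the spine, the masses $\mu_N([v]\cap B_t(x))$ are independent. Their means are $\asymp\bar N_{i+1}^{-L}e^{-st}$ in case (a) and $\asymp e^{-st}$ in case (b). Each is a multiple of a branching process in a varying environment, with bounded offspring and with means among the numbers $\bar N_j>1$. So its second moment is at most $C$ times its squared mean.

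Choose $L$ so large that the sum of these means exceeds $2Re^{-st}$. By the Paley--Zygmund inequality, the sum of the masses exceeds $Re^{-st}$ with probability bounded below uniformly in $t$ and $N$. In that case $B_t(x)$ is heavy. This event involves only the steps of the spine in $(\ell_i(t)-L,\ell_k(t)+L]$ and the subtrees branching off there. Along a sufficiently sparse sequence of $t$ these events are independent. Thus the last term of \eqref{heavy} tends to $0$.
\end{proof}

\section{Carpets. Proof of Theorem \ref{T3}}\label{S7}

Put $\varphi(a)=\log\E(N^{(2)}_{\Pi_2a})$, and let $\theta$ minimise $\psi$ on $[\alpha,1]$. For $\nu=p\,e^{(\theta-1)\varphi-\psi(\theta)}$ we have $f_2=\psi(\theta)-\theta\varphi$, $f_0=f_2+\varphi$ and $h_0-h_2=\psi'(\theta)$. So $(\nu,\theta\G_2)$ is a saddle point, and
\[
F_{\beta,u}=(u^\beta-\theta\G_2^\beta)\varphi\ \text{ in }V,\qquad\|\varphi\|^2=\psi''(\theta)/\G_2.
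\]
This gives the criterion for balance and the value of $\beta_*$. For $\theta=\alpha$ it gives $q=1$ and $\kappa=\G_2\alpha|\log\alpha|\,\|\varphi\|$.

Now let $\alpha^{1/3}\le\theta<1$. Then $\xi=\varphi$, $c_2=\theta$, and the steps of $S$ have variance $\psi''(\theta)$. Put
\[
\Theta=\frac{\pi^2\psi''(\theta)}2,\qquad\bar c=\min_{w>0}\Big(\theta w+\frac{3\Theta}{w^2}\Big)=\frac32\big(3\pi^2\theta^2\psi''(\theta)\big)^{1/3}.
\]
We must show that $\bar c$ is the threshold for $\omega(t)=-c(\G_2t)^{1/3}$.

We use two classical facts about Brownian motion with variance $\psi''(\theta)$, run for a long time $R$. Started in $[1/3,2/3]$, it stays in $(0,1)$ and ends in $[1/3,2/3]$ with probability at least $e^{-\Theta R}/C$. Its range has length at most $1$ with probability $e^{-\Theta R(1+o(1))}$.

\subsection{Lower bound}
Let $w$ attain the minimum, and let $R$ be a large integer. Construct $\rho$ from $\nu$ block by block, as in Proposition~\ref{tube}. On $[(Rl)^3,(R(l+1))^3]$, condition $S$ to stay in $(0,wRl)$ and to end in the middle third of this interval. By Donsker's theorem, this has conditional probability at least $e^{-3\Theta R/w^2}/C$ for large $l$. A suitable initial word exists because $\xi$ takes both signs. For words $v$ of length $n$ we get
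\[
\rho([v])\le\nu([v])\exp\big((3\Theta/w^2+C/R)n^{1/3}+O(1)\big).
\]
On the support of $\rho$ we have $0\le S(n)\le wn^{1/3}$ for large $n$. By \eqref{walk}, $L^\rho_{t,m}\ge st-(\bar c+C/R)(\G_2t)^{1/3}-O(1)$ there. Lemma~\ref{low} gives infinite measure for every $c>\bar c$.

\subsection{Upper bound}
Suppose that $\P(\HH_\omega(K)>0)>0$, and fix $0<\e<1/2$. For $y\ge1$, let $a(y)$ and $b(y)$ be the minimum and maximum of $S$ on $[y^6,(y+1)^6]$. Put
\[
\Omega(y)=b(y)-a(y)+\e y^2,\qquad I(y)=(1-2\e)\int_1^{y-1}\frac{6\Theta v^5}{\Omega(v)^2}\,dv\quad(y\ge2).
\]
For large $w$ and all $n$, the range of $S$ over $n$ steps has length at most $w$ with probability at most $Ce^{-(1-\e)\Theta n/w^2}$. This follows from Donsker's theorem applied to disjoint stretches of $\lceil Rw^2\rceil$ steps, with $R$ large.

Since $\Omega(v)\ge\e v^2$, the variables $X_v=6\Theta v^5/\Omega(v)^2$ satisfy $\nu(X_v\ge h)\le Ce^{-(1-\e)h}$ uniformly in $v$. Moreover $X_v,X_{v+1},\dots$ are independent. Jensen's inequality in the fractional part of $v$ gives $\int e^{I(y)}d\nu\le e^{Cy}$.

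Apply Lemma~\ref{test} with $J_n=I(y_n)-Cy_n$ for large $n$, where $y_n=(\G_2n)^{1/6}$. This is allowed because $S$ depends only on $\Pi_2x$. Given a large $y$, choose $t$ with $\G_2t\in[y^6,(y+1)^6]$ and $S(\G_2t)=b(y)$. Then $[\G_1t,\G_2t]\supset[\alpha(y+1)^6,y^6]$. As $I'(y)=O(y)$, we obtain
\begin{equation}\label{last}
\min\big\{a(\alpha^{1/6}(y+1)),\,a(y-1)\big\}-\theta a(y)\ge\theta\Omega(y)+I(y)-(c+2\e)y^2.
\end{equation}

For this $x$, the functions $R_\pm$ of Section~\ref{U2} are eventually non-negative once their term $2\e t^{1/3}$ is replaced by $Ct^{1/3}$. Here $P_\pm>0$ on $(1/3,1]$, so Step 1 of that section applies and uses nothing more. Since $R_+(t)=(1-\theta)S(\G_2t)+Ct^{1/3}$, we get $S(v)\ge-Cv^{1/3}$ and $\int^\infty|S(v)|v^{-\beta-1}dv<\infty$ for $\beta>1/3$. As $a(y)$ is at most the average of $S$ on $[y^6,(y+1)^6]$, also $\int^\infty|a(y)|y^{-6\beta-1}dy<\infty$ for $\beta>1/3$.

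Integrate \eqref{last} against $y^{-6\beta-1}dy$ over large $y$, and let $\beta\downarrow1/3$. Let $\widehat a$ denote the integral of $a$. The two terms in the minimum have integrals $\alpha^\beta\widehat a+O(1)$ and $\widehat a+O(1)$. Since $\alpha^\beta<\theta<1$, a convex combination of them has integral $\theta\widehat a+O(1)$. So the integral of the left side is bounded above.

By Fubini's theorem, the integral of the right side is
\[
\int^\infty\Big(\theta w(y)+\frac{(1-2\e)\Theta}{\beta\,w(y)^2}-c-2\e\Big)y^{1-6\beta}dy+O(1),\qquad w(y)=\Omega(y)/y^2.
\]
Since $\int^\infty y^{1-6\beta}dy\to\infty$, we conclude that $c+2\e\ge\min_w(\theta w+3(1-2\e)\Theta/w^2)$. Letting $\e\to0$ gives $c\ge\bar c$. \qed

\end{document}
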